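# A Randomized Polar Centroid Inequality on the Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besau, Hack, Pivovarov and Schuster asked whether caps maximize the expected volume of the polar of the spherical centroid body of $N$ random points, among bodies in $\mathbb S^n$ of given volume. An affirmative answer, valid for arbitrary bounded densities on a hemisphere and including the equality case, is given in three ranges: for all $n$ and $N$ if the cap has radius below an absolute constant, for all radii if $N$ exceeds a fixed power of $n$, and for all $N$ if the radius stays away from $\pi/2$ and $n$ is large.

## 1. Introduction

Among convex bodies of given volume in $\mathbb R^n$, centered ellipsoids have the largest polar centroid bodies. This *polar Busemann–Petty centroid inequality* follows from work of Petty [8] and the Blaschke–Santaló inequality, and it was extended to the $L_p$ setting by Lutwak and Zhang [5]. Paouris and Pivovarov [7] approximated centroid bodies by averages of random segments. Cordero-Erausquin, Fradelizi, Paouris and Pivovarov [2] then showed that the polar inequality holds in expectation at every finite stage of this approximation.

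On the sphere, the Blaschke–Santaló inequality is due to Gao, Hug and Schneider [3], and centroid bodies were introduced by Besau, Hack, Pivovarov and Schuster [1]. Fix $e\in\mathbb S^n$, $n\ge2$. Let $\mathbb S_e^+$ be the hemisphere and $C_r$ the cap of radius $r$ centered at $e$. We write $\sigma$ for spherical Lebesgue measure, $d\tau=(u\cdot e)\,d\sigma$, and $^*$ for spherical polarity.

**Definition** ([1]). *For $u_1,\dots,u_N\in\operatorname{int}\mathbb S_e^+$, the set $\Gamma_{s,e}(u_1,\dots,u_N)$ is the spherical convex hull of the normalized sums $w_1+\dots+w_N$, where each $w_i$ is either $u_i$ or its reflection $2(u_i\cdot e)e-u_i$.*

If $U_1,U_2,\dots$ are independent and uniform in a convex body $K$ with center $e$, these sets converge almost surely to the spherical centroid body $\Gamma_sK$. Let $C_K^\sigma$ and $C_K^\tau$ be the caps centered at $e$ with the same $\sigma$-measure, respectively $\tau$-measure, as $K$. The main inequality of [1] is
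$$\sigma(\Gamma_s^*K)\le\sigma(\Gamma_s^*C_K^\tau).\tag{1.1}$$
In [1, (5.5)] it is asked whether
$$\mathbb E\,\sigma\big(\Gamma_{s,e}^*(U_1,\dots,U_N)\big)\le\mathbb E\,\sigma\big(\Gamma_{s,e}^*(V_1,\dots,V_N)\big)\tag{1.2}$$
for independent $V_i$ uniform in $C_K^\sigma$. This strengthens (1.1) in two ways: it concerns finite samples, and it uses the larger cap $C_K^\sigma\supseteq C_K^\tau$.

The closest earlier result is that of Hack and Pivovarov [4], who proved the analogue of (1.2) for the convex hull of the points. To our knowledge, (1.2) itself has remained open. Our main result establishes it in the following ranges, with no assumption of convexity or symmetry.

**Theorem 1.** *There are absolute constants $r_0,k>0$, and for each $r_1<\pi/2$ an integer $n_0(r_1)$, with the following property. Let $0<r\le\pi/2$. Let $U_1,\dots,U_N$ be independent points of $\mathbb S_e^+$ with a common density bounded by $1/\sigma(C_r)$, and let $V_1,\dots,V_N$ be independent and uniform in $C_r$. Then (1.2) holds in each of the cases*

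*(a) $r\le r_0$, with $n$ and $N$ arbitrary;*

*(b) $N\ge n^k$, with $r$ arbitrary;*

*(c) $r\le r_1$ and $n\ge n_0(r_1)$, with $N$ arbitrary.*

*In each case, equality holds only if the $U_i$ are uniform in $C_r$.*

**Corollary.** *Fix $r_1<\pi/2$. For all but finitely many pairs $(n,N)$, inequality (1.2) holds for every Borel set $K\subseteq\mathbb S_e^+$ with $0<\sigma(K)\le\sigma(C_{r_1})$.*

Theorem 1 does not settle (1.2) completely. The remaining range is described at the end of the paper.

One ingredient is the following quantitative form of the limiting case $N=\infty$. Here $\Gamma_sK$ is extended to Borel sets by formula (2.1) below.

**Theorem 2.** *Let $K\subseteq\mathbb S_e^+$ be a Borel set of positive measure and $\varepsilon=1-\tau(K)/\tau(C_K^\sigma)$. If the cap $\Gamma_sC_K^\sigma$ has radius $\arctan h_0$, then*
$$\sigma(\Gamma_s^*K)\le\sigma(C_{r'}^*),\qquad\text{where }\tan r'=(1+\varepsilon/20)\,h_0 .$$
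*In particular, $\sigma(\Gamma_s^*K)\le\sigma(\Gamma_s^*C_K^\sigma)$, with equality only if $K=C_K^\sigma$ up to a null set.*

The proof of Theorem 1 expands the expectation along the segment joining the two laws, in the manner of von Mises [6]. The linear term favors the cap. For large $N$, the nonlinear part is controlled by Theorem 2. For arbitrary $N$, it is controlled by an entropy estimate for random projections, together with the inequality of [2] applied conditionally on the distances of the points from $e$.

## 2. Background material

We use polar coordinates $u=e\cos\rho+\theta\sin\rho$ with $\theta\in\mathbb S^{n-1}\subset e^\perp$. The symbols $d\theta$ and $dv$ refer to the uniform probability measure on $\mathbb S^{n-1}$. Then $\sigma$ is a multiple of $dA(\rho)\,d\theta$, where $A(\rho)=\int_0^\rho\sin^{n-1}$.

By [1, Corollaries 3.5 and 3.7], the gnomonic images of $\Gamma_{s,e}(u_1,\dots,u_N)$ and $\Gamma_sK$ have the support functions
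$$x\mapsto\frac{\sum_i|\theta_i\cdot x|\sin\rho_i}{\sum_i\cos\rho_i},\qquad h_K(x)=\frac{\int_K|\theta\cdot x|\sin\rho\,d\sigma}{\int_K\cos\rho\,d\sigma}.\tag{2.1}$$

Let $g$ be a standard Gaussian vector in $e^\perp$ and $g_0$ an independent standard Gaussian variable, with density $\varphi$ and tail $Q(h)=\mathbb P(g_0\ge h)$. Put
$$G(h)=\mathbb P(g_0\ge h\|g\|)=\beta\int_h^\infty(1+s^2)^{-\frac{n+1}2}ds .$$
Since $G(0)=1/2$, we have $\beta\ge1/\pi$. If the gnomonic image of $\Gamma$ has support function $h$, then $\Gamma^*$ spans the cone $\{x-x_0e:h(x)\le x_0\}$. Hence
$$\sigma(\Gamma^*)/\sigma(\mathbb S^n)=\mathbb E\,Q(h(g))=\int G(h(v))\,dv.\tag{2.2}$$

Set $z_x(u)=(|\theta\cdot x|\sin\rho,\ \cos\rho)$, $\mathcal Q(a,t)=Q(a/t)$ and $\mathcal G(a,t)=G(a/t)$. For independent $U_i$ with law $\mu$, define
$$\Phi_N(\mu)=\mathbb E\,\mathcal Q\Big(\sum_iz_g(U_i)\Big)=\int\mathbb E\,\mathcal G\Big(\sum_iz_v(U_i)\Big)dv,\qquad\Phi_\infty(\mu)=\int\mathcal G\Big(\int z_v\,d\mu\Big)dv.$$
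Write $\mu_K$ for the uniform law on $K$ and $\mu_0=\mu_{C_r}$. Then (1.2) reads $\Phi_N(\mu)\le\Phi_N(\mu_0)$, and $\Phi_\infty(\mu_0)=G(h_0)$, where $h_0$ is the constant value of $h_{C_r}$ on $\mathbb S^{n-1}$.

We call $K$ *star-shaped* if $K=\{\rho\le\varrho(\theta)\}$ for a Borel function $\varrho$ with values in $[0,\pi/2]$.

**Lemma 2.1.** *If $\mu$ has a density bounded by $1/\sigma(C_r)$ on $\mathbb S_e^+$, then there is a star-shaped $K$ with $\sigma(K)=\sigma(C_r)$ and $\Phi_N(\mu)\le\Phi_N(\mu_K)$. The inequality is strict unless $\mu=\mu_K$.*

*Proof.* Let $p$ be the density of $\theta$ under $\mu$, and define $\varrho$ by $A(\varrho)=pA(r)$. Given $\theta$, the variable $\rho$ has density at most $\sin^{n-1}\rho/A(\varrho(\theta))$. So $\mu$ and $\mu_K$ can be coupled with the same $\theta$ and with $\rho$ no larger under $\mu_K$. Almost surely, $\mathcal Q(\sum z_g(u_i))$ is strictly decreasing in each $\rho_i$. ∎

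For a star-shaped $K$ with $\sigma(K)=\sigma(C_r)$, we use the notation
$$D=\mu_K-\mu_0,\qquad\mu_s=\mu_0+sD\quad(0\le s\le1),\qquad p=A(\varrho)/A(r),$$
$$W=\int|\rho-r|\,d|D|,\qquad\delta=|D|(\mathbb S^n)=\int|p-1|\,d\theta,\qquad H=\int p\log p\,d\theta .$$
The measure $D$ has total mass zero and the sign of $\rho-r$. Thus $W=\int\rho\,dD\le\pi/2$, and every decreasing function $\Psi$ satisfies
$$\int\Psi(\rho)\,dD=-\int|\Psi(\rho)-\Psi(r)|\,d|D|.\tag{2.3}$$
Moreover, $W=0$ only if $\mu_K=\mu_0$.

**Lemma 2.2.** *With $\varepsilon$ as in Theorem 2,*

*(a) $\delta^2\le2H\le4nW/r$;*

*(b) $\int\cos\rho\,d\mu_s\ge1/n$;*

*(c) $\varepsilon\ge rW/5$.*

*Proof.* (a) The first inequality is Pinsker's. For the second, put $x=A(\rho)/A(r)$ and $F(p)=p\log p-p+1=\int_1^p\log x\,dx$. Then
$$H=\int F(p)\,d\theta,\qquad W=\int\!\!\int_1^{p(\theta)}(\rho-r)\,dx\,d\theta .$$
Since $A(\rho)/\rho^n$ decreases, we have $\log x\le n(\rho-r)/r$ for $\rho\ge r$, and $1-x\le n(r-\rho)/r$ for $\rho\le r$. The inner integral is therefore at least $rF(p)/n$ if $p\ge1$, and at least $r(1-p)^2/(2n)\ge rF(p)/(2n)$ if $p\le1$.

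(b) The mean of $\cos\rho$ over $[0,\varrho]$ with respect to $dA$ decreases in $\varrho$. At $\varrho=\pi/2$ it equals $1/(nA(\pi/2))\ge1/n$.

(c) Use (2.3) and $|\cos\rho-\cos r|\ge2\pi^{-2}r|\rho-r|$. ∎

We need two Euclidean inequalities. The first is the polar centroid inequality for star bodies, written in terms of $f=(\text{radial function})^{n+1}$ and extended to bounded $f$ by approximation.

**Theorem 2.3** (Lutwak and Zhang [5]). *Let $c_n=\int|\theta\cdot v|\,d\theta$. For every bounded measurable $f\ge0$ on $\mathbb S^{n-1}$ with $\int f\,d\theta>0$,*
$$\Big(\int\Big(\int|\theta\cdot v|f(\theta)\,d\theta\Big)^{-n}dv\Big)^{-\frac1n}\ge c_n\Big(\int f^{\frac n{n+1}}d\theta\Big)^{\frac{n+1}n}.$$

The second is the special case of [2, Theorem 4.2] in which the measure is Gaussian and the coefficient body is a box.

**Theorem 2.4** (Cordero-Erausquin et al. [2]). *Let $X_1,\dots,X_N$ be uniform in Borel subsets of $\mathbb R^n$ of finite positive volume, and let $X_i^\star$ be uniform in centered balls of the same volumes. Assume that these vectors and $g$ are independent. Then, for all $b_i>0$,*
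$$\mathbb P\Big(\sum_ib_i|X_i\cdot g|\le1\Big)\le\mathbb P\Big(\sum_ib_i|X_i^\star\cdot g|\le1\Big).$$

## 3. Centroid bodies

We first treat the deterministic body and then estimate the error caused by sampling.

**Proposition 3.1.** *If $K\subseteq\mathbb S_e^+$ is a Borel set with $\sigma(K)=\sigma(C_r)$, then $\Phi_\infty(\mu_K)\le G\big((1+\varepsilon/20)h_0\big)$.*

*Proof.* Put
$$M(\rho)=\int_0^\rho\sin^n,\qquad B(\rho)=\frac{\sin^n\rho}n,\qquad P=M^{\frac n{n+1}},\qquad\lambda=0.95\,\frac{P(r)}{B(r)}.$$
We claim that $P-\frac n{n+1}\lambda B$ is a convex function of $A$. Its derivative with respect to $A$ is $\frac n{n+1}(\phi-\lambda\cos\rho)$, where $\phi=M^{-1/(n+1)}\sin\rho$. So we must show that $-\phi'\le\lambda\sin\rho$.

Let $s=\sin\rho$ and $b=(1-\frac{n+1}{n+3}s^2)^{1/2}$. By Jensen's inequality,
$$\omega:=\frac{(n+1)M}{s^{n+1}}=\int_0^1\frac{(n+1)x^n}{\sqrt{1-s^2x^2}}\,dx\ge\frac1b\ge1.$$
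Also,
$$\frac{b-\cos\rho}{s^2}=\frac2{(n+3)(b+\cos\rho)}\le\sqrt{\frac2{n+3}} .$$
Consequently,
$$-\frac{\phi'}{\sin\rho}=\Big(\frac{n+1}\omega\Big)^{\frac1{n+1}}\,\frac{\omega^{-1}-\cos\rho}{s^2}\le(n+1)^{\frac1{n+1}}\sqrt{\frac2{n+3}}.$$
On the other hand, $\omega(r)\ge1$ gives $P(r)/B(r)\ge n(n+1)^{-n/(n+1)}$. The claim follows because $\frac{n+1}n\sqrt{2/(n+3)}\le\sqrt{0.9}<0.95$ for $n\ge2$.

Let $\varrho$ be the function associated with $\mu_K$ in Lemma 2.1. The coupling given there shows that
$$h_K(v)\ge\frac{\int|\theta\cdot v|M(\varrho)\,d\theta}{(1-\varepsilon)B(r)},\qquad\int B(\varrho)\,d\theta\ge(1-\varepsilon)B(r).$$
Since $\int A(\varrho)\,d\theta=A(r)$, the claim and Jensen's inequality yield
$$\int P(\varrho)\,d\theta\ge P(r)\Big(1-\frac n{n+1}\,0.95\,\varepsilon\Big).$$
Now $h_0=c_nM(r)/B(r)$. By Theorem 2.3 and Bernoulli's inequality,
$$\Big(\int h_K^{-n}dv\Big)^{-\frac1n}\ge\frac{1-0.95\,\varepsilon}{1-\varepsilon}\,h_0\ge\Big(1+\frac\varepsilon{20}\Big)h_0.$$
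Finally, $G(h)$ is an increasing concave function of $x=h^{-n}$, with derivative $\frac\beta n(1+x^{2/n})^{-(n+1)/2}$. One more application of Jensen's inequality completes the proof. ∎

We write $X\lesssim Y$ if $X\le n^{k'}Y$ for some absolute constant $k'$. As $n\ge2$, this notation absorbs absolute constants.

**Proposition 3.2.** *Let $K$ be star-shaped with $\sigma(K)=\sigma(C_r)$, and put $R(s)=\Phi_N(\mu_s)-\Phi_\infty(\mu_s)$. There is an absolute constant $k_0$ such that, for $N\ge n^{k_0}$,*
$$R(1)-R(0)\lesssim N^{-1/2}G(h_0)(W+\delta^2).$$

*Proof. Step 1: derivatives of $\mathcal G$.* For $h\ge0$,
$$G(h)\ge\beta\int_h^\infty s(1+s^2)^{-\frac{n+2}2}ds=\frac\beta n(1+h^2)^{-\frac n2}.$$
Lemma 2.2 (b) gives $h_0\le n$, and so $G(h_0)\ge n^{-4n}$. For $z=(a,t)$ with $a\ge0$, we have
$$\nabla\mathcal G=\beta\,t^{n-1}|z|^{-(n+1)}(-t,a),\qquad\text{hence}\qquad|\nabla\mathcal G|\le\frac nt\,\mathcal G.$$
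On $\{a\ge0,\ t\ge1/(2n)\}$ it follows that $|\nabla\log\mathcal G|\le2n^2$. Differentiating the formula for $\nabla\mathcal G$ shows that $|\nabla^i\mathcal G|\lesssim\mathcal G$ there for $i\le3$.

*Step 2: concentration.* Fix $s$ and $v$, and let the $U_i$ have law $\mu_s$. Put $m=\int z_v\,d\mu_s$, whose second coordinate is at least $1/n$. For $j=1,2$, put
$$Z_j=\frac1N\sum_{i>j}z_v(U_i),\qquad\mathcal A_j=\Big\{|Z_j-m|\le\frac1{4n^2}\Big\}.$$
Since $|z_v|\le1$, we have $\mathbb E|Z_j-m|\le3N^{-1/2}$. If $k_0$ is large, Hoeffding's inequality gives
$$N^2\,\mathbb P(\mathcal A_j^c)\le4N^2\exp\Big(-\frac N{72n^4}\Big)\le N^{-1/2}G(h_0).\tag{3.1}$$
Let $\zeta\in[0,\infty)^2$ with $|\zeta|\le2/N$. On $\mathcal A_j$, the segment from $m$ to $Z_j+\zeta$ has length at most $1/(2n^2)$. By Step 1, $\mathcal G\le3\mathcal G(m)$ along it, and therefore
$$\big|\mathbb E\big[1_{\mathcal A_j}\nabla^j\mathcal G(Z_j+\zeta)\big]-\nabla^j\mathcal G(m)\big|\lesssim N^{-1/2}\mathcal G(m).\tag{3.2}$$

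*Step 3: the first derivative.* We have
$$R'(0)=\int\!\!\int\Big(N\,\mathbb E\,\mathcal G\big(Z_1+z_v(u)/N\big)-\nabla\mathcal G(m)\cdot z_v(u)\Big)dv\,dD(u).$$
At $s=0$, neither $m$ nor the law of $Z_1$ depends on $v$. Split the expectation according to $\mathcal A_1$. After integration in $v$, each part is a function of $\rho$ alone.

The part from $\mathcal A_1^c$ is decreasing in $\rho$, so its integral against $D$ is nonpositive by (2.3). By (3.2), the derivative in $\rho$ of the remaining terms is $\lesssim N^{-1/2}G(h_0)$ in absolute value. Thus $R'(0)\lesssim N^{-1/2}G(h_0)W$.

*Step 4: the second derivative.* With $z=z_v(u)$ and $z'=z_v(u')$,
$$R''(s)=\iiint\Big(N(N-1)\,\mathbb E\,\mathcal G\big(Z_2+\tfrac{z+z'}N\big)-\nabla^2\mathcal G(m)[z,z']\Big)dD(u)\,dD(u')\,dv.$$
By (3.1), the event $\mathcal A_2^c$ contributes at most $N^{-1/2}G(h_0)\delta^2$. Since $D$ has mass zero, on $\mathcal A_2$ we may replace $\mathcal G(Z_2+\frac{z+z'}N)$ by the double difference
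$$\frac1{N^2}\int_0^1\!\!\int_0^1\nabla^2\mathcal G\big(Z_2+\tfrac{\alpha z+\alpha'z'}N\big)[z,z']\,d\alpha\,d\alpha'.$$
Then (3.2) gives $|R''(s)|\lesssim N^{-1/2}\delta^2\big(G(h_0)+\Phi_\infty(\mu_s)\big)$.

The ratio of the coordinates of $m$ is monotone in $s$. Hence $\Phi_\infty(\mu_s)\le\Phi_\infty(\mu_0)+\Phi_\infty(\mu_K)\le2G(h_0)$, by Proposition 3.1. Taylor's formula concludes the proof. ∎

## 4. Further auxiliary results

The estimates of this section are uniform in $N$. Throughout, $K$ is star-shaped with $\sigma(K)=\sigma(C_r)$. The letters $c$ and $\Lambda$ denote small and large positive constants, which may change from line to line.

The first lemma measures how much of the angular density $p$ is visible in a random direction.

**Lemma 4.1.** *Let $w_0(x)=\int_0^\infty\big|\int1_{\{|\theta\cdot x|>y\}}(p-1)\,d\theta\big|\,dy$. With an absolute constant $\Lambda$,*
$$\mathbb E\,w_0(g)^2\le\Lambda\,\frac Hn\,\min\Big\{1,\frac{1+H}{\log n}\Big\}.$$

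*Proof.* For $j\ge1$, put
$$I_j(f)=\iint f(\theta)f(\theta')(\theta\cdot\theta')^{2j}d\theta\,d\theta'=\Big\|\int f\,\theta^{\otimes2j}d\theta\Big\|^2.$$
If a bounded even function $\psi$ has orthonormal Hermite coefficients $a_{2j}$, then
$$\mathbb E\Big(\int\psi(\theta\cdot g)(p-1)\,d\theta\Big)^2=\sum_{j\ge1}a_{2j}^2\,I_j(p-1)\le\operatorname{Var}\psi(g_0)\cdot\sup_jI_j(p-1).$$
For $\psi=1_{\{|\cdot|>y\}}$ the variance is at most $2\exp(-y^2/2)$. Minkowski's inequality therefore gives $\mathbb E\,w_0^2\le\Lambda\sup_jI_j(p-1)$.

Let $L=8\sqrt n$, $f_1=\min\{p,L\}-1$, $f_2=(p-L)_+$ and $\alpha=\int f_2=-\int f_1$. The function $F$ from Lemma 2.2 satisfies $F(x)\ge(x-1)^2/(2L)$ on $[0,L]$ and $F(x)\ge\frac12x\log x$ on $[L,\infty)$. Hence
$$\|f_1\|_2^2\le2LH,\qquad\int_{\{p>L\}}p\log p\le2H,\qquad\alpha\le\min\Big\{1,\frac{4H}{\log n}\Big\}.$$

For $j\ge2$, the kernel $(\theta\cdot\theta')^{2j}$ has operator norm at most $\int(\theta\cdot\theta')^4d\theta=\frac3{n(n+2)}$ on $L^2$. The kernel $(\theta\cdot\theta')^2-\frac1n$ represents $\frac2{n(n+2)}$ times the projection onto the spherical harmonics of degree two. So for all $j\ge1$,
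$$I_j(f_1)\le6LH/n^2+\alpha^2/n.$$

Next, $\int\exp(n(\theta\cdot\theta')^2/4)\,d\theta\le\sqrt2$, by comparison with Gaussian moments. Young's inequality $xy\le x\log x+\exp y$ then yields
$$I_j(f_2)\le\alpha\sup_{\theta'}\int f_2\,(\theta\cdot\theta')^2d\theta\le\frac{4\alpha}n(2H+\sqrt2).$$
Since $\sqrt{I_j}$ is a seminorm, $I_j(p-1)\le\frac\Lambda n\big(Hn^{-1/2}+\alpha+\alpha H\big)$. The bound on $\alpha$ now gives the assertion. ∎

The next proposition applies to sets close to the cap.

**Proposition 4.2.** *Let $r\le r_1<\pi/2$ and $W\le\frac12\cos r_1$. With constants depending only on $r_1$,*
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le W\Big(-c+\Lambda W+\Lambda r\min\Big\{1,\frac{1+H}{\log n}\Big\}\Big).$$

*Proof. The first derivative.* We have $\frac d{ds}\Phi_N(\mu_s)\big|_{s=0}=\int\Psi\,dD$, where
$$\Psi(u)=N\,\mathbb E\,\mathcal Q\Big(z_g(u)+\sum_{i\ge2}z_g(V_i)\Big)$$
is a decreasing function of $\rho$ alone. Put $r_2=(r_1+\pi/2)/2$, and let $h$ be the ratio of the coordinates of the argument of $\mathcal Q$. For $\rho\le r_2$,
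$$-\Psi'(\rho)\ge\cos r_2\ \mathbb E\big[\varphi(h)\,|\theta\cdot g|\big].$$
Here $h\le\bar\gamma/\cos r_2$, where $\bar\gamma$ is the average of the $N$ numbers $|\theta_i\cdot g|$. With probability at least $1/3$, both $|\theta\cdot g|\ge1/2$ and $\bar\gamma\le4$. Thus $-\Psi'\ge c$ on $[0,r_2]$, and (2.3) gives $\int\Psi\,dD\le-cW$.

*The second derivative.* We may assume $N\ge2$. Fix $g$. Let $w(g)$ be the Kantorovich distance between the laws of $z_g$ under $\mu_K$ and $\mu_0$. Take independent optimal couplings $(z,\tilde z)$ and $(z',\tilde z')$ of these laws.

Let $S=\sum_{i\ge3}z_g(U_i)$, with $U_i$ of law $\mu_s$, and let $T$ be its second coordinate. Then $\frac{d^2}{ds^2}\Phi_N(\mu_s)=N(N-1)\,\mathbb E\Delta$, where
$$\Delta=\mathcal Q(S+z+z')-\mathcal Q(S+\tilde z+z')-\mathcal Q(S+z+\tilde z')+\mathcal Q(S+\tilde z+\tilde z').$$
We claim that
$$|\Delta|\le\Lambda\,|z-\tilde z|\,|z'-\tilde z'|\,(1+T)^{-2}.$$

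Put $b=\frac12\cos r_1$, so that $\tilde z$ and $\tilde z'$ have second coordinate at least $2b$. Suppose that $T\ge1$, or that one of $z,z'$ has second coordinate at least $b$. Then $t\ge c(1+T)$ on the parallelogram spanned by the four arguments, and the claim follows from $|\nabla^2\mathcal Q(a,t)|\le\Lambda t^{-2}$. Otherwise $T<1$ and $|z-\tilde z|,|z'-\tilde z'|\ge b$, and the claim follows from $|\Delta|\le1$.

The variable $T$ is a sum of $N-2$ independent variables in $[0,1]$, each with mean at least $\cos r-W\ge b$. Hoeffding's inequality gives $\mathbb E(1+T)^{-2}\le\Lambda N^{-2}$. Therefore
$$\Big|\frac{d^2}{ds^2}\Phi_N(\mu_s)\Big|\le\Lambda\,\mathbb E\,w(g)^2 .$$

Let $\psi$ be 1-Lipschitz on $\mathbb R^2$. Replacing $\rho$ by $r$ changes $\psi(z_g(u))$ by at most $(1+|\theta\cdot g|)|\rho-r|$, and the $\theta$-marginal of $D$ is $(p-1)\,d\theta$. By Kantorovich duality,
$$w(g)\le w_0(g)\sin r+\int(1+|\theta\cdot g|)\,|\rho-r|\,d|D|.$$
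The last term has $L^2$-norm at most $2W$. Apply Lemma 4.1, the bound $r^2H/n\le2rW$ from Lemma 2.2 (a), and Taylor's formula. ∎

The last proposition applies to sets far from the cap.

**Proposition 4.3.** *Let $0<r_0\le r\le r_1<\pi/2$. With constants depending only on $r_0$ and $r_1$,*
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le-cW+\Lambda/n.$$

*Proof. Step 1: rearranging the directions.* Let the $U_i$ be uniform in $K$. Given $\rho_i$, the direction $\theta_i$ is uniform in $\{\varrho\ge\rho_i\}$, a set whose measure we denote by $q(\rho_i)$.

Take independent $\xi_i\in[0,1]$ with $\mathbb P(\xi_i\le x)=x^n$. Replacing $\theta_i$ by $\xi_i\theta_i$ can only increase $\mathcal Q$. Moreover, $\xi_i\theta_i$ is conditionally uniform in a set with the volume of a ball of radius $q(\rho_i)^{1/n}$. Applying Theorem 2.4 conditionally on $g_0$ and the $\rho_i$, we get
$$\Phi_N(\mu_K)\le\mathbb E\,Q\Big(\frac{\sum\ell_i\gamma_i}{\sum\cos\rho_i}\Big),\qquad\ell_i=\xi_i\,q(\rho_i)^{1/n}\sin\rho_i.$$
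Here $\gamma_i=|\theta_i'\cdot g|$, and the $\theta'_i$ are uniform in $\mathbb S^{n-1}$ and independent of all other variables.

*Step 2: comparison with the cap.* Let a bar denote the average over $i$, and put $f(t)=\mathbb E\,Q(\bar\gamma\sin r/t)$. Then $\Phi_N(\mu_0)\ge f(\cos r)$.

Since $\mathbb E\bar\gamma=\sqrt{2/\pi}$ and $\mathbb E\bar\gamma^2\le1$, the Paley–Zygmund and Markov inequalities give $\mathbb P(\frac14\le\bar\gamma\le10)\ge\frac1{10}$. Hence $c\le f'\le\Lambda$ on $[\frac12\cos r,3]$.

Put
$$d_i=(r-\rho_i)_+,\qquad o_i=(\rho_i-r)_+,\qquad\lambda_i=\log_+\frac{\sin r}{\ell_i},\qquad\kappa=\tfrac14\sin r\cos r.$$
Then $\ell_i\ge(1-\lambda_i)\sin r$, and
$$\overline{\cos\rho}\le\hat t:=\cos r+\bar d-\kappa\bar o\in[\tfrac12\cos r,3].$$
As $Q$ is decreasing and Lipschitz, $\Phi_N(\mu_K)\le\mathbb Ef(\hat t)+\Lambda\,\mathbb E\lambda_1$. Consequently,
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le-c\,\mathbb Eo_1+\Lambda(\mathbb Ed_1+\mathbb E\lambda_1).\tag{4.1}$$

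*Step 3: the error terms.* For $\rho\le r$ we have $A(\rho)\le\frac1n\tan r\,\sin^{n-1}\rho$. Integrating gives $\int(r-\rho)\,d\mu_0\le\frac1n\tan r$. Since $\mu_K\le\mu_0$ on $C_r$, it follows that
$$\mathbb Ed_1\le\Lambda/n,\qquad W\le\mathbb Eo_1+\Lambda/n.\tag{4.2}$$

Let $y(\rho)=q(\rho)\sin^n\rho/\sin^nr$. Since $\mathbb E\log(1/\xi_1)=1/n$,
$$n\,\mathbb E\lambda_1\le1+\mathbb E\log_+(1/y(\rho_1)).$$
The density of $\rho_1$ is at most $ny/\sin\rho$, because $A(r)\ge\frac1n\sin^nr$. Also, $y\log_+(1/y)\le\sqrt y$. Fix $\eta\in(0,1)$ and split the last expectation into three parts.

- The range $\rho\le r$ contributes at most $\int_0^r\frac n{\sin\rho}\big(\frac{\sin\rho}{\sin r}\big)^{n/2}d\rho\le\frac2{\cos r}$.
- The range where $\rho>r$ and $y\ge\exp(-\eta n(\rho-r))$ contributes at most $\eta n\,\mathbb Eo_1$.
- The rest contributes at most $\frac n{\sin r}\int_0^\infty\exp(-\eta nx/2)\,dx=\frac2{\eta\sin r}$.

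Thus $\mathbb E\lambda_1\le\eta\,\mathbb Eo_1+\Lambda/(\eta n)$. Choose $\eta$ small and combine this with (4.1) and (4.2). ∎

## 5. Proofs of the main results

*Proof of Theorem 2.* By (2.2), the first assertion is Proposition 3.1. Since $u\cdot e$ is strictly decreasing in $\rho$, we have $\varepsilon\ge0$, with equality only if $K=C_K^\sigma$ up to a null set. This gives the second assertion. ∎

*Proof of Theorem 1.* By Lemma 2.1, it suffices to prove $\Phi_N(\mu_K)<\Phi_N(\mu_0)$ for star-shaped $K$ with $\sigma(K)=\sigma(C_r)$ and $W>0$.

(a) Let $r\le r_0\le1/30$. If $W\le10r$, then Proposition 4.2 with $r_1=\pi/4$ gives
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le W(-c+11\Lambda r_0).$$
We fix $r_0$ so small that this is negative.

Now let $W>10r$, and put $X=\frac1N\sum|\theta_i\cdot g|\sin\rho_i$ for points uniform in $K$. For $x\ge0$,
$$Q(x)\le\tfrac12-\tfrac13\min\{x,1\}\le\tfrac12-\tfrac13\big(x-\tfrac14x^2\big).$$
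Moreover, $\mathbb EX=\sqrt{2/\pi}\,\mathbb E\sin\rho_1$, $\mathbb EX^2\le\mathbb E\sin\rho_1$ and $\mathbb E\rho_1\ge W$. Hence
$$\Phi_N(\mu_K)\le\mathbb E\,Q(X)\le\tfrac12-\tfrac16\,\mathbb E\sin\rho_1\le\tfrac12-\tfrac W{10}.$$
On the other hand, $Q(x)\ge\frac12-\varphi(0)x$ yields $\Phi_N(\mu_0)\ge\frac12-\frac1\pi\tan r\ge\frac12-\frac r2$. So $\Phi_N(\mu_K)-\Phi_N(\mu_0)\le-W/20$.

(b) By (a), we may assume $r\ge r_0$. Lemma 2.2 then gives $\delta^2\lesssim W\lesssim\varepsilon$. Since $c_n\ge1/n$ and $\int\sin\rho\,d\mu_0\ge\frac12\sin\frac r2$, we have $1\lesssim h_0\le n$.

From $G(h)\le\frac\pi2\beta(1+h^2)^{-(n-1)/2}$ we obtain $-(\log G)'(h)\ge\frac2{\pi(1+h^2)}$. Thus Proposition 3.1 implies
$$\Phi_\infty(\mu_0)-\Phi_\infty(\mu_K)\gtrsim G(h_0)W.$$
Together with Proposition 3.2, this gives an absolute constant $k_1$ such that, for $N\ge n^{k_0}$,
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le G(h_0)\,W\big(-n^{-k_1}+n^{k_1}N^{-1/2}\big).$$
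The right side is negative for $N\ge n^k$ with $k=\max\{k_0,4k_1+2\}$.

(c) Again we may assume $r_0\le r\le r_1$. By Proposition 4.3, there is $\Lambda_1=\Lambda_1(r_1)$ such that $\Phi_N(\mu_K)-\Phi_N(\mu_0)\le-cW$ whenever $W\ge\Lambda_1/n$.

If $W<\Lambda_1/n$, then $H\le2\Lambda_1/r_0$ by Lemma 2.2 (a). For large $n$, Proposition 4.2 applies and gives
$$\Phi_N(\mu_K)-\Phi_N(\mu_0)\le W\Big(-c+\frac\Lambda n+\frac\Lambda{\log n}\Big).$$
This is negative for $n\ge n_0(r_1)$. ∎

The Corollary follows from (b) and (c), since an exceptional pair must satisfy $n<n_0(r_1)$ and $N<n^k$.

The proof also yields stability. In each of the three cases the deficit is at least a constant multiple of $W$, and $W\ge r\delta^2/(4n)$. Hence, for star-shaped $K$, and in particular for convex bodies with center $e$, the two sides of (1.2) differ by at least $c\,\sigma(K\triangle C_K^\sigma)^2$. Once $n$, $r$ and $r_1$ are fixed, $c>0$ is independent of $K$ and $N$.

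For $N=1$, inequality (1.2) is immediate from Lemma 2.1 and (2.3). The following range is not reached by our arguments.

**Open Problem.** *Does (1.2) hold when $r>r_0$, $2\le N<n^k$ and $n<n_0(r)$?*
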